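# The squeezing function of every finitely connected planar domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Tang and Tsai determined the squeezing function of doubly connected domains and conjectured a formula for higher connectivity, which Gumenyuk and Roth disproved. We solve the problem for every finite connectivity. We introduce an explicit class of slit discs. After a base point and an outer boundary component are chosen, every finitely connected domain has exactly one conformal map onto such a disc, up to rotation, and this map is the unique extremal. It follows that the conjectured formula fails almost everywhere on every domain of connectivity at least three with nondegenerate boundary components. Four questions of Solynin are answered.

## 1. Introduction

Let $\mathbb D$ be the unit disc and $\mathbb T=\partial\mathbb D$. The squeezing function [DGZ] of a bounded domain $\Omega\subset\mathbb C$ is
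$$S_\Omega(z)=\sup\{\operatorname{dist}(0,\partial f(\Omega)) : f:\Omega\to\mathbb D\text{ injective and holomorphic},\ f(z)=0\}.$$
Throughout, $\Omega$ has boundary components $\Gamma_0,\dots,\Gamma_n$, with $n\ge1$. If $\Gamma_j$ is not a point, let $\mathcal U_j(z)$ be the set of competitors $f$ for which $\mathbb D\setminus f(\Omega)$ is compact and $\Gamma_j$ corresponds to $\mathbb T$. This class contains the classical map onto a disc slit along circular arcs centred at $0$. Let $r_{jk}(z)$, $k\ne j$, be the radii of these arcs.

### Previous results

* Ng, Tang and Tsai [NTT] proved that $S_\Omega(z)=\max\{|z|,r/|z|\}$ for $\Omega=\{r<|z|<1\}$. For nondegenerate boundary components they conjectured that
$$S_\Omega(z)=\max_j\min_{k\neq j}r_{jk}(z).\tag{1.1}$$
* Gumenyuk and Roth [GR] found all extremal maps in the doubly connected case. For each connectivity at least three they constructed a domain and a point where (1.1) fails.
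* Solynin [S] proved that the circular slit map is the unique extremal in $\mathcal U_j(z)$, up to rotation, when all its slits lie on one circle. He asked whether extremal domains in general can be characterized by quadratic differentials [S, Question 5].
* Ökten [O] proved that $\max_j\min_kr_{jk}\le S_\Omega\le\max_j\max_kr_{jk}$.

To my knowledge, neither $S_\Omega$ nor its extremal maps had been determined for a general domain of connectivity three or more.

### New results

For $0<\rho<1$ and a probability measure $\mu$ on $\{|w|=\rho\}$, put
$$Q_\mu(w)=\int\frac{(1-|\xi|^2)\,w}{(w-\xi)(1-\bar\xi w)}\,d\mu(\xi).\tag{1.2}$$
On $\mathbb T$ this is a Poisson integral. We will see that $\operatorname{Re}Q_\mu>0$ for $\rho<|w|\le1$. With the principal square root, define
$$t_\mu(re^{i\theta})=\int_r^1\operatorname{Re}\sqrt{Q_\mu(se^{i\theta})}\,\frac{ds}{s},\qquad \rho\le r\le1 .$$
The level curves of $t_\mu$ are horizontal trajectories of $-Q_\mu(w)\,dw^2/w^2$.

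**Definition.** A *Poisson slit disc of radius $\rho$* is a domain $\mathbb D\setminus K$ with the following properties.

1. $K$ is a union of disjoint continua $K_1,\dots,K_n$ (points allowed) in $\{\rho\le|w|<1\}$.
2. There is a probability measure $\mu$ on $K\cap\{|w|=\rho\}$ such that $t_\mu$ is constant on each $K_j$.

**Theorem 1.** *Let $z\in\Omega$, and suppose $\Gamma_j$ is not a point.*

*(a) Up to rotation, exactly one $f_j\in\mathcal U_j(z)$ maps $\Omega$ onto a Poisson slit disc. Denote its radius by $\rho_j(z)$.*

*(b) Every $f\in\mathcal U_j(z)$ satisfies $\operatorname{dist}(0,\partial f(\Omega))\le\rho_j(z)$, with equality only for the rotations of $f_j$.*

*(c) With the maximum taken over the nondegenerate components,*
$$\boxed{S_\Omega(z)=\max_j\rho_j(z).}$$
*The extremal maps are exactly the rotations of the $f_j$ attaining this maximum.*

This answers Solynin's Question 5. Like the radii in (1.1), $\rho_j(z)$ is a parameter of a canonical domain; no elementary closed form is claimed. The next theorem shows that, for nondegenerate boundary components, these canonical domains are described by finitely many real parameters.

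**Theorem 2.** *Let $\mathbb D\setminus K$ be a Poisson slit disc with $n$ holes, and put $I=K\cap\{|w|=\rho\}$.*

*(a) Each $K_j$ is a point or an arc $r=e^{-\gamma(\theta)}$, with $\gamma$ 1-Lipschitz. The set $K\setminus I$ contains no arc of a circle centred at $0$.*

*(b) $I$ has at most $2n-1$ components.*

*(c) Suppose no $K_j$ is a point. Let $I_1,\dots,I_m$ be the nondegenerate components of $I$, and let $\omega_1,\dots,\omega_m$ be their harmonic measures in $\mathbb D\setminus\bigcup I_l$. Then $Q_\mu=-2w\,\partial_w\sum_l a_l\omega_l$ for some constants $a_l>0$.*

**Corollary 3.** *In (a) and (b), let $n\geq2$ and let all $\Gamma_j$ be nondegenerate.*

*(a) The circular slit map is extremal in $\mathcal U_j(z)$ if and only if all its slits lie on one circle.*

*(b) For all $z$ in an open subset of $\Omega$ of full measure, (1.1) fails and no extremal map is a circular slit map.*

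*(c) For all $p,q\ge1$ there is an extremal domain with $p$ concentric circular slits and $q$ further slits that contain no arc of a circle centred at $0$.*

These statements answer Questions 3, 1 and 4 of [S], respectively.

### Method

We relax the problem to quasiconformal maps with a dilatation bound on the holes, as in the classical work of Kühnau and Schiffer. The central new step is a second-variation inequality (Section 3). It makes *every* critical point of the relaxed problem a strict local minimum. A mountain pass argument in the manner of [AR] then makes every critical point a global minimum.

The appearance of trajectory slits in extremal embeddings goes back to Grötzsch and Teichmüller; see [FB] for a modern treatment. Standard facts on quasiconformal maps are taken from [AB, AIM, LV].

## 2. Preliminaries

Write $w=e^{i\zeta}$, $\zeta=x+iy$. This identifies $\mathbb D\setminus\{0\}$ with the cylinder $C=\{y>0\}/2\pi\mathbb Z$. Maps and derivatives are written in this coordinate, so $\operatorname{Im}h$ stands for $-\log|h(w)|$. The problem is now to minimize the greatest height of the holes.

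Put $\ell_L=\{y=L\}$ and $R_L=\{0<y<L\}$. Integrals in $x$ are taken over one period. For $s>0$ let
$$P_s(\zeta)=\frac{\sinh s}{\cosh s-\cos\zeta}=\sum_{l\in\mathbb Z}\frac{2s}{(\zeta+2\pi l)^2+s^2}.$$
For a real measure $\sigma$ with compact support in $C$, formula (1.2) becomes
$$Q_\sigma(\zeta)=\int P_{\operatorname{Im}\xi}(\zeta-\operatorname{Re}\xi)\,d\sigma(\xi).$$

For $0\le y<L$ put $r(y)=\sqrt{1-y^2/L^2}$. We have
$$\operatorname{Re}\frac{2L}{\zeta^2+L^2}=\frac{L+y}{x^2+(L+y)^2}+\frac{L-y}{x^2+(L-y)^2}\ge\frac{2L}{x^2+4L^2}.$$
Also $|2xy|\le y(x^2+L^2-y^2)/\sqrt{L^2-y^2}$, so $\cos\arg(\zeta^2+L^2)\ge r(y)$. Summing gives $|P_L|\le\operatorname{Re}P_L/r(y)$ in $R_L$.

For a probability measure $\mu$ on $\ell_L$, set $M_s(x)=\int P_s(x-\operatorname{Re}\xi)\,d\mu(\xi)$. Then in $R_L$,
$$\operatorname{Re}Q_\mu\ge\tfrac12M_{2L}(x)\ge\tfrac12\tanh L,\qquad |Q_\mu|\le\operatorname{Re}Q_\mu/r(y).\tag{2.1}$$

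The function $t=t_\mu$ is the imaginary part of a primitive of $\sqrt{Q_\mu}$. Thus
$$t_y+it_x=\sqrt{Q_\mu},\qquad |t_x|<t_y,\qquad t_y^2\ge\tfrac12\tanh L.\tag{2.2}$$
We have $|Q_\mu|\le \mathrm{const}/(L-y)$, uniformly in $\mu$ and locally uniformly in $L$. Hence $t_\mu(\zeta)$ is jointly continuous in $L$, in $\mu$ (weak topology), and in $\zeta\in\overline{R_L}$.

By (2.2), each level set of $t$ in $\overline{R_L}$ is a 1-Lipschitz graph over a subset of the circle. A hole of a Poisson slit disc cannot disconnect the domain. It is therefore a point or a graph over a proper closed arc.

Two identities hold in $R_L$, because they hold on $y=0$:

* $Q_\sigma\equiv1$ when $\sigma=dx/2\pi$ on $\ell_L$.
* If $\operatorname{Im}\xi>L$, then $Q_{\delta_\xi}=Q_{\omega_\xi}$, where $\omega_\xi=P_{\operatorname{Im}\xi-L}(x-\operatorname{Re}\xi)\,dx/2\pi$ on $\ell_L$.

For a compact set $E\subset C$, call $v\in W^{1,2}_{\rm loc}(C)$ an *$E$-field* if it is holomorphic off $E$, is bounded as $y\to\infty$, and has real continuous boundary values on $y=0$. If $\operatorname{supp}\sigma\cap E=\emptyset$, then
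$$\pi\int\operatorname{Im}v\,d\sigma=-\operatorname{Re}\iint Q_\sigma\,\bar\partial v .\tag{2.3}$$
To see this, take $\sigma=\delta_\xi$. Then $Q_\sigma$ has residue $-i$ at $\xi$, decays as $y\to\infty$, and is real on $y=0$. By Stokes' formula, $\iint Q_\sigma\bar\partial v-i\pi v(\xi)$ is purely imaginary, which is (2.3).

Call an orientation-preserving homeomorphism of $\overline{\mathbb D}$ *normalized* if it fixes $w=0$ and $w=1$. We use the following compactness fact.

**(N)** Fix finitely many disjoint closed Jordan discs or points in $\mathbb D\setminus\{0\}$. The normalized homeomorphisms that are conformal off their union form a normal family on its complement, with univalent limits. They map each compact subset of $C$ into a fixed compact subset of $C$.

Indeed, after reflection in $\mathbb T$ these maps are univalent on a fixed domain and fix $0,1,\infty$. For the last assertion, apply this to the two boundary circles of a large band in $C$.

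## 3. The second-variation inequality

**Proposition 4.** *Let $\mu$ be a probability measure on $\ell_L$. Let $\sigma=\mu+b(x)\,dx/2\pi$ on $\ell_L$, with $b$ real and $\|b\|_\infty\le(\tanh L)/200$, and put $Q=Q_\sigma$. If $E\subset R_L$ is compact and $v$ is an $E$-field, then*
$$\mathcal B(v):=\iint_{R_L}\Big(|Q||\bar\partial v|^2-\operatorname{Re}(Q\,\partial v\,\bar\partial v)\Big)\ \ge\ \frac{\tanh L}{80L}\int\big(\operatorname{Im}v(x+iL)\big)^2dx .$$

*Proof.* Mollify $v$ with a radial kernel, which changes it only near $E$. Mollify $\sigma$ in $x$, which preserves the hypotheses. We may thus assume that $v$ and $Q$ are smooth on $\overline{R_L}$. Put
$$\eta=\operatorname{Im}v,\qquad \eta_0(x)=\eta(x+iL),\qquad m=\tfrac12M_{2L},\qquad \mathcal I=\int m\,\eta_0^2\,dx.$$
By Section 2,
$$|\operatorname{Re}(Q-Q_\mu)|\le\|b\|_\infty,\qquad |Q-Q_\mu|\le\|b\|_\infty/r,\qquad \|b\|_\infty\le\tfrac1{100}\min m.$$
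So (2.1) gives
$$\operatorname{Re}Q\ge0.99\,m,\qquad (\operatorname{Re}Q)^2/|Q|\ge0.97\,m(x)\,r(y).\tag{3.1}$$

**Step 1: an identity.** Let $g=\sqrt Q$. For complex-valued functions, subscripts $1,2$ denote real and imaginary parts. For a smooth function $u$ on $\overline{R_L}$ put $U=gu$, and let $J_U$ be its Jacobian. Then
$$Q\,\partial u\,\bar\partial u=\partial U\bar\partial U-\tfrac14\bar\partial(Q'u^2),\qquad 2|\bar\partial U|^2-2\operatorname{Re}(\partial U\bar\partial U)=|\nabla U_2|^2-J_U.$$
Stokes' formula yields
$$2\mathcal B(u)=\iint|\nabla U_2|^2+\Big[\int\Big(U_1\partial_xU_2-\tfrac14\operatorname{Im}(Q'u^2)\Big)dx\Big]_{y=0}^{y=L}.\tag{3.2}$$
On $y=0$ the function $g$ is real, and the boundary integrand equals $Q\,u_1\partial_xu_2$.

For a complex constant $e$ and a real function $\psi$, the definition of $\mathcal B$ gives directly
$$2\mathcal B(e\psi)=\iint(\operatorname{Im}(eg))^2|\nabla\psi|^2.\tag{3.3}$$

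**Step 2: reflection in $\ell_L$.** The function $v^*(\zeta)=i\,\overline{v(\bar\zeta+2iL)}$ is holomorphic on $\overline{R_L}$. Hence $u^\pm=v\pm v^*$ satisfy
$$\mathcal B(u^+)+\mathcal B(u^-)=2\mathcal B(v).$$
Put
$$e_\pm=\pm1+i,\qquad p_\pm=\operatorname{Im}(e_\pm g)=g_1\pm g_2,\qquad \psi_\pm=\operatorname{Im}(gu^\pm)/p_\pm .$$
Here $p_\pm>0$, because $\operatorname{Re}Q>0$.

On $\ell_L$ we have $u^\pm=e_\pm(v_2\pm v_1)$. So there $\psi_\pm=v_2\pm v_1$ and $u^\pm=e_\pm\psi_\pm$. On $y=0$ we have $\psi_\pm=\pm v_2^*$.

The functions $u^\pm$ and $e_\pm\psi_\pm$ have the same $U_2$ and agree on $\ell_L$. By (3.2) and (3.3),
$$2\mathcal B(u^\pm)=\iint p_\pm^2|\nabla\psi_\pm|^2\mp\int_{y=0}Q\,(v_1\pm v^*_1-v^*_2)\,\partial_xv^*_2\,dx .$$
On $y=0$, the Cauchy–Riemann equations give $v_1^*=\eta(x+2iL)$ and $\partial_xv_2^*=\eta_y(x+2iL)$. Adding the two identities, we obtain $4\mathcal B(v)=X-Y$, where
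$$X=\sum_\pm\iint p_\pm^2|\nabla\psi_\pm|^2,\qquad Y=2\int Q(x)\,(\eta\eta_y)(x+2iL)\,dx .$$

**Step 3: a lower bound for $X$.** The function $\psi=(\psi_++\psi_-)/2$ equals $0$ on $y=0$ and $\eta_0$ on $\ell_L$. Note that
$$p_+p_-=\operatorname{Re}Q,\qquad p_+^2+p_-^2=2|Q|,\qquad \int_0^L\frac{dy}{r(y)}=\frac{\pi L}2.$$
Two applications of Cauchy–Schwarz, together with (3.1), give
$$X\ge2\iint\frac{(\operatorname{Re}Q)^2}{|Q|}\psi_y^2\ge1.94\iint m\,r\,\psi_y^2\ge\frac{3.88}{\pi L}\,\mathcal I\ge\frac{1.23}{L}\,\mathcal I .$$

**Step 4: an upper bound for $Y$.** Put $\alpha(x)=\eta(x+2iL)$ and $\tilde\alpha(x)=L\eta_y(x+2iL)$. The Poisson formula in $\{y>L\}$ reads
$$\alpha=\frac1\pi\int_{-\pi/2}^{\pi/2}\eta_0(x+L\tan\theta)\,d\theta,\qquad \tilde\alpha=-\frac1\pi\int_{-\pi/2}^{\pi/2}\eta_0(x+L\tan\theta)\cos2\theta\,d\theta .$$
Let $\mathcal P$ be convolution with $P_L\,dx/2\pi$. Bessel's inequality gives
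$$\alpha^2+2\tilde\alpha^2\le\mathcal P(\eta_0^2).\tag{3.4}$$
Since $|Q(x)-M_L(x)|\le\|b\|_\infty$, it follows that
$$LY\le Y_0+0.01\,\mathcal I,\qquad\text{where } Y_0=\int2M_L\,\alpha\tilde\alpha\,dx.$$

Write $\dot M_s=\partial M_s/\partial s$. The series for $P_s$ gives $|s\dot M_s|\le M_s$. So $\kappa=L\dot M_L/M_L$ takes values in $[-1,1]$.

In $\{y>2L\}$, apply Green's formula to the subharmonic function $\eta^2$ and the positive harmonic function $M_{y-L}(x)$. Their gradients decay exponentially, and we get
$$Y_0\le\int\kappa M_L\alpha^2\,dx.$$
Since $3-\kappa^2\ge2$, we also have the pointwise inequality
$$\kappa\alpha^2+2\alpha\tilde\alpha\le\tfrac12(\kappa+\sqrt3)(\alpha^2+2\tilde\alpha^2).$$
Using (3.4) and the semigroup property of the Poisson kernel, we conclude that
$$\begin{aligned}2Y_0&\le\int M_L(\kappa\alpha^2+2\alpha\tilde\alpha)\le\tfrac12\int(L\dot M_L+\sqrt3M_L)\,\mathcal P(\eta_0^2)\\&=\tfrac12\int(L\dot M_{2L}+\sqrt3M_{2L})\,\eta_0^2\le(\tfrac12+\sqrt3)\,\mathcal I.\end{aligned}$$
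Thus $Y_0\le1.12\,\mathcal I$, and
$$4L\,\mathcal B(v)\ge(1.23-1.12-0.01)\,\mathcal I=\mathcal I/10.$$
Since $m\ge\frac12\tanh L$, the proposition follows. ∎

## 4. A relaxed problem

Fix $0<k<1$ and compact sets $A,B\subset C$ with $B\neq\emptyset$ and $A\subset\operatorname{int}B$. Let
$$\mathcal M=\{\nu\in L^\infty:|\nu|\le k\mathbf 1_A\}.$$
Let $h^\nu$ be the normalized quasiconformal self-map of the disc with Beltrami coefficient $\nu$. The family $\mathcal F=\{h^\nu:\nu\in\mathcal M\}$ is compact in the uniform metric on $\overline{\mathbb D}$.

Fix also a point $\zeta_0\in C$ and a smooth function $\beta:\mathbb R\to\mathbb R$ with $|\beta'|,|\beta''|\le\varepsilon$. Define
$$L(h)=\max_B\operatorname{Im}h,\qquad \Phi(h)=L(h)+\beta(\operatorname{Im}h(\zeta_0)).$$
The term $\beta$ will be used to prove uniqueness. We assume that for all $h\in\mathcal F$,
$$\operatorname{Im}h(\zeta_0)\ge L(h)+1,\qquad \varepsilon\le\frac{\tanh L(h)}{600(1+L(h))}.\tag{H}$$
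If $\beta=0$, all terms involving $\zeta_0$ vanish and (H) is not needed.

Call $h\in\mathcal F$ *critical* if there is a probability measure $\mu$ on $h(B)\cap\ell_{L(h)}$ such that $h^{-1}$ has Beltrami coefficient $-k\overline Q/|Q|$ a.e. on $h(A)$. Here
$$Q=Q_\sigma,\qquad \sigma=\mu+\beta'(\operatorname{Im}\xi_0)\,\delta_{\xi_0},\qquad \xi_0=h(\zeta_0).$$

The set $h(A)$ is compact in $R_{L(h)}$. In this strip we may replace $\delta_{\xi_0}$ by $\omega_{\xi_0}$, whose density with respect to $dx/2\pi$ is at most $\coth\frac12<3$. By (H), Proposition 4 applies. Together with Jensen's inequality it gives, for every $h(A)$-field $v$,
$$\mathcal B(v)\ge\Theta(v):=\tfrac{\pi\varepsilon}2\big(\operatorname{Im}v(\xi_0)\big)^2.\tag{4.1}$$

**Lemma 5.** *Every critical $h$ is a strict local minimum of $\Phi$ on $\mathcal F$.*

*Proof.* Suppose $h_i\to h$, $h_i\ne h$ and $\Phi(h_i)\le\Phi(h)$. Put $E=h(A)$ and write $h_i\circ h^{-1}=\zeta+v_i$, with $v_i=0$ at $\zeta=0$. The $v_i$ are $E$-fields. They tend to $0$ locally uniformly and weakly in $W^{1,2}_{\rm loc}$. Also $N_i=\|\bar\partial v_i\|_2>0$.

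On $E$ put
$$\tau=\frac Q{|Q|}\cdot\frac{\bar\partial v_i}{1+\partial v_i}.$$
By the composition formula, the dilatation bound for $h_i$ says that $|\tau+k|\le k|1+k\tau|$. Equivalently, $-\operatorname{Re}\tau\ge\lambda|\tau|^2$, where $\lambda=(1+k^2)/2k>1$. Hence, a.e.,
$$-\operatorname{Re}(Q\bar\partial v_i)\ge\lambda|Q||\bar\partial v_i|^2+\operatorname{Re}(Q\,\bar\partial v_i\,\overline{\partial v_i}).\tag{4.2}$$
We have $L(h_i)-L(h)\ge\int\operatorname{Im}v_i\,d\mu$. Taylor's formula for $\beta$ and (2.3) therefore give
$$-\operatorname{Re}\iint Q\bar\partial v_i\le\Theta(v_i).\tag{4.3}$$
Define
$$\mathcal B^*(v)=\iint\Big(|Q||\bar\partial v|^2+\operatorname{Re}(Q\,\bar\partial v\,\overline{\partial v})\Big).$$
With $c=(\lambda-1)\min_E|Q|>0$, inequalities (4.2) and (4.3) yield
$$cN_i^2+\mathcal B^*(v_i)\le\Theta(v_i).\tag{4.4}$$

The form $\mathcal B^*$ is weakly lower semicontinuous on $E$-fields. Indeed, take $\chi\in C_c^\infty(R_{L(h)})$ nonnegative and equal to $1$ on $E$. Then
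$$2\mathcal B^*(v)=\iint\chi|Q|\,\Big|\partial v+\frac Q{|Q|}\bar\partial v\Big|^2-\iint\chi|Q|\,J_v .$$
The first term is convex. The second is weakly continuous, since Jacobians converge as distributions under weak $W^{1,2}$ convergence. So $\liminf\mathcal B^*(v_i)\geq0$, and (4.4) forces $N_i\to0$.

Put $u_i=v_i/N_i$ and extend it to the sphere by reflection in $y=0$. On the sphere, $\iint|\partial u_i|^2=\iint|\bar\partial u_i|^2=2$. Moreover, $u_i$ is holomorphic in a fixed neighbourhood of $w=1$ and vanishes at that point. A subsequence therefore converges weakly in $W^{1,2}$, and locally uniformly off $E$ and its reflection, to an $E$-field $u$. By (4.4),
$$c+\mathcal B^*(u)\le\Theta(u).\tag{4.5}$$

Divide (4.2) and (4.3) by $N_i$ and pass to the limit. The first gives $-\operatorname{Re}(Q\bar\partial u)\ge0$ a.e. The second shows that the integral of this function is at most $0$. So $Q\bar\partial u$ is purely imaginary, and
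$$\mathcal B^*(u)-\mathcal B(u)=2\iint\operatorname{Re}(Q\bar\partial u)\operatorname{Re}(\partial u)=0.$$
Now (4.5) contradicts (4.1). ∎

Put $\varphi(\nu,\zeta)=\operatorname{Im}h^\nu(\zeta)+\beta(\operatorname{Im}h^\nu(\zeta_0))$, so that $\Phi(h^\nu)=\max_B\varphi(\nu,\cdot)$.

Reflect the coefficients in $\mathbb T$. Holomorphic dependence on the coefficient [AB] and Cauchy's estimates then show that the first two $\nu$-derivatives of $\varphi$ are uniformly bounded on $\mathcal M\times B$. The first derivative $D\varphi(\nu,\zeta)[\theta]$ is jointly continuous.

For $h=h^\nu$ and $\theta$ supported on $A$, the derivative of $h^{\nu+s\theta}\circ h^{-1}$ at $s=0$ is an $h(A)$-field $v$ with
$$(\bar\partial v)\circ h=\frac{\theta}{1-|\nu|^2}\,\frac{\partial h}{\overline{\partial h}}.$$
By (2.3) and a change of variables, for $\zeta\notin A$,
$$D(\operatorname{Im}h^\nu(\zeta))[\theta]=-\frac1\pi\operatorname{Re}\iint_A(Q_{\delta_{h(\zeta)}}\circ h)\,(\partial h)^2\,\theta.\tag{4.6}$$

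Given $\nu\in\mathcal M$, a compact $Z\subset B$ and $\delta>0$, Hahn–Banach separation in the space of continuous functions on $Z$ gives the following alternative.

* **(A1)** Some $\nu'\in\mathcal M$ satisfies $D\varphi(\nu,\zeta)[\nu'-\nu]<-\delta$ for all $\zeta\in Z$; or
* **(A2)** some probability measure $m$ on $Z$ satisfies $\int D\varphi(\nu,\zeta)[\nu'-\nu]\,dm\ge-\delta$ for all $\nu'\in\mathcal M$.

**Lemma 6.** *Let $h_i=h^{\nu_i}\to h$ and $\delta_i\to0$. Suppose (A2) holds for $\nu_i$, $\delta_i$ and*
$$Z_i=\{\zeta\in B:\varphi(\nu_i,\zeta)\ge\Phi(h)-\delta_i\}.$$
*Then $h$ is critical.*

*Proof.* Let $m_i$ be the measures from (A2). The sets $Z_i$ accumulate only on $B\cap\{\operatorname{Im}h=L(h)\}$, which is disjoint from $A$. Along a subsequence, $(h_i)_*m_i$ converges to a probability measure $\mu$ on $h(B)\cap\ell_{L(h)}$. Let $Q$ be formed from $\mu$ as in the definition of a critical map.

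Let $Q_i$ be the function associated with $(h_i)_*m_i+\beta'(\operatorname{Im}h_i(\zeta_0))\delta_{h_i(\zeta_0)}$. Then $Q_i\circ h_i\to Q\circ h$ uniformly on $A$, and the limit has no zeros.

Put $q_i=(Q_i\circ h_i)(\partial h_i)^2$ and take $\nu'=k\bar q_i/|q_i|$ on $A$. By (4.6) and (A2),
$$\iint_A|q_i|\,|\nu'-\nu_i|^2\le2k\operatorname{Re}\iint_Aq_i(\nu'-\nu_i)\le2k\pi\delta_i .$$
Hence
$$\bar\partial h_i-k\,\Big(\frac{\overline Q}{|Q|}\circ h\Big)\,\overline{\partial h_i}\to0\quad\text{in }L^2(A).$$
The derivatives of $h_i$ converge weakly. So $\bar\partial h=k\big((\overline Q/|Q|)\circ h\big)\overline{\partial h}$ on $A$, which is the required equation for $h^{-1}$. ∎

**Proposition 7.** *A map $h\in\mathcal F$ minimizes $\Phi$ if and only if it is critical.*

*Proof.* Let $h^\nu$ be a minimizer. Then (A1) fails for $Z=\{\varphi(\nu,\cdot)\ge\Phi(h^\nu)-\delta\}$ and every $\delta>0$, since otherwise a small step towards $\nu'$ would decrease $\Phi$. Lemma 6, applied to the constant sequence, shows that $h^\nu$ is critical.

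Conversely, let $h^{\nu_0}$ be critical, and suppose $\Phi(h^{\nu_1})<\Phi(h^{\nu_0})$. Consider the $L^\infty$-continuous paths from $\nu_0$ to $\nu_1$ in the convex set $\mathcal M$. Call the maximum of $\Phi$ along a path its *cost*, and let $c$ be the infimum of the costs.

The image of every path in $\mathcal F$ crosses a fixed small metric sphere about $h^{\nu_0}$. This sphere is compact, so Lemma 5 gives $c>\Phi(h^{\nu_0})$.

*Claim.* There is $\delta\in(0,c-\Phi(h^{\nu_0}))$ such that (A1) holds, with $Z=\{\varphi(\nu,\cdot)\ge c-\delta\}$, at every point $\nu$ of every path of cost less than $c+\delta$.

If not, we obtain $\delta_i\to0$ and paths of cost less than $c+\delta_i$, each containing a point at which (A2) holds. At these points $Z$ is nonempty, so the values of $\Phi$ tend to $c$. A subsequence of the corresponding maps converges to some $h$ with $\Phi(h)=c$. By Lemma 6, $h$ is critical.

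By Lemma 5, $\Phi\ge c'>c$ on the boundary sphere of a small ball about $h$ that excludes $h^{\nu_0}$. The paths of the subsequence eventually cross this sphere, although their costs tend to $c$. This proves the claim.

Take a path $\nu(s)$ of cost less than $c+\delta'$, where $0<\delta'<\delta$. The condition on $(\nu,\nu')$ in the claim is open in $\nu$, convex in $\nu'$, and vacuous near the endpoints of the path. A partition of unity gives a continuous choice $\nu'(s)$ that equals $\nu(s)$ at the endpoints.

Consider the path $\nu(s)+\tau(\nu'(s)-\nu(s))$, where $0<\tau<1$. Treating $\zeta\in Z$ and $\zeta\notin Z$ separately, we see that its cost is at most
$$\max\{c+\delta'-\tau\delta+C_1\tau^2,\ \ c-\delta+C_1\tau\},$$
with $C_1$ independent of the path. Choosing first $\tau$ and then $\delta'$ small makes this less than $c$, a contradiction. ∎

## 5. Poisson slit discs are uniquely extremal

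**Proposition 8.** *Let $D=\mathbb D\setminus K$ be a Poisson slit disc of radius $e^{-L}$. Let $h:D\to\mathbb D$ be conformal, with $h(0)=0$ and with $\mathbb T$ corresponding to $\mathbb T$. If $K'=\mathbb D\setminus h(D)$ lies in $\{y\le L\}$, then $h$ is a rotation.*

*Proof.* Normalize $h$ to fix $w=1$. Let $\mu$ be the measure of $D$, and put $Q=Q_\mu$, $t=t_\mu$. The map $h$ extends conformally over holes that are points, so we may assume that some hole is an arc.

Let $N$ run through a decreasing sequence of open neighbourhoods of $K$ whose closures lie in $C$ and shrink to $K$. For each $N$ we approximate $h$ by a competitor in a relaxed problem. Steps 1 and 2 are performed in disjoint neighbourhoods of the arcs $K_j$, inside $N$ and away from the other holes.

**Step 1: lowering the slits.** Write $K_j$ as a graph $y=\gamma(x)$ on which $t=c_j$. For small $\delta>0$, let $K_j^\delta$ be the graph $y=\gamma_\delta(x)$, over the same interval, on which $t=c_j-\delta$. It is a compact trajectory arc in the open strip $R_L$.

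By (2.2), $d=\gamma-\gamma_\delta$ is 2-Lipschitz and $O(\delta)$. Extend $d$ to the circle with the same bounds. Take a smooth cutoff $0\le\chi\le1$, supported in $N$ and equal to $1$ near $K_j$, and put
$$\Psi(\zeta)=\zeta+i\chi(\zeta)d(x).$$
For $\delta$ small, depending on $\chi$, the map $\Psi$ is bi-Lipschitz with an absolute constant, and $\Psi(K_j^\delta)=K_j$. We also write $\Psi$ for the map obtained by doing this near all the arcs.

**Step 2: filling the holes.** A primitive of a positive multiple of $\sqrt Q$ is a conformal coordinate near $K_j^\delta$, in which $K_j^\delta$ is the segment $[-2,2]$. Write this coordinate as $\omega+1/\omega$, $|\omega|\ge1$. Let $E(s)$ be the filled ellipse $|\omega|\le s$. Fix $s_2>1$ so close to $1$ that $E(s_2)$ lies in the coordinate neighbourhood and in $N\cap R_L$. Put $s_1=\sqrt{s_2}$.

The map $h\circ\Psi$ is quasiconformal near $\partial E(s_1)$. Its values at $\omega=s_1e^{i\theta}$, as a function of $e^{i\theta}$, therefore extend to a quasiconformal map $F_j$ of the unit disc onto the Jordan domain bounded by the image curve [LV, §II.8].

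Choose $k<1$ bounding the Beltrami coefficients of all the $F_j$, and so close to $1$ that $s_0=k^{-1/2}<s_1$ for all $j$. The real-linear map $\Lambda(u)=s_0(u+k\bar u)$ takes the closed unit disc onto $E(s_0)$. It sends $e^{i\theta}$ to the point with $\omega=s_0e^{i\theta}$. Define $G_0$ as follows.

* Outside the ellipses $E(s_2)$, put $G_0=h\circ\Psi$.
* On $E(s_2)\setminus E(s_0)$, first stretch radially onto $E(s_2)\setminus E(s_1)$, affinely in $\log|\omega|$, and then apply $h\circ\Psi$. The stretch is 2-quasiconformal.
* On $E(s_0)$, put $G_0=F_j\circ\Lambda^{-1}$.

Then $G_0$ is a normalized quasiconformal self-map of the disc, equal to $h$ off $N$. Let $A_*$ be the union of the ellipses $E(s_0)$. Off $A_*$, the maximal dilatation of $G_0$ is bounded by an absolute constant.

Let $T$ be the normalized map whose Beltrami coefficient is that of $G_0^{-1}$ on $G_0(N\setminus A_*)$, and $0$ elsewhere. Then $G=T\circ G_0$ is conformal off $A_*$ and has the same coefficient as $G_0$ on $A_*$.

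Up to finitely many points, $G_0(N\setminus A_*)$ lies in $h(N\cap D)$, whose area tends to $0$ as $N$ shrinks. So $T\to\mathrm{id}$ uniformly. The compact sets $G_0(\overline N)=K'\cup h(\overline N\cap D)$ decrease to $K'$. Therefore
$$G\to h\ \text{ locally uniformly on }D,\qquad \limsup\ \max_{\overline N}\operatorname{Im}G\le L.\tag{5.1}$$

**Step 3: comparison.** Let $W$ be the normalized map with Beltrami coefficient $-k(\overline Q/|Q|)\mathbf 1_{A_*}$. On $A_*$ this is the coefficient of $\Lambda^{-1}$, written in the coordinate $\zeta$. Fix $\xi_0\in C$ and apply Section 4 with
$$A=W(A_*),\qquad B=W(\overline N\cap\{y\le L\}),\qquad \zeta_0=W(\xi_0),\qquad \beta(s)=\varepsilon e^{-(s-\operatorname{Im}\xi_0)^2/2}.$$

For all small $N$, the maps in $\mathcal F\circ W$ are conformal off a fixed union of Jordan discs about the $K_j$. By (N), hypothesis (H) holds for all sufficiently high $\xi_0$ and some $\varepsilon>0$, both independently of $N$.

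Both $W^{-1}$ and $G\circ W^{-1}$ belong to $\mathcal F$. We have $L(W^{-1})=L$ and $\beta'(\operatorname{Im}\xi_0)=0$, so $W^{-1}$ is critical, with measure $\mu$. Proposition 7 gives
$$\max_{\overline N}\operatorname{Im}G+\beta(\operatorname{Im}G(\xi_0))\ge L+\varepsilon .$$
By (5.1), $\beta(\operatorname{Im}h(\xi_0))\ge\varepsilon$. This means that $\operatorname{Im}h(\xi_0)=\operatorname{Im}\xi_0$. Since $\xi_0$ was any sufficiently high point, $|h(w)|=|w|$ near $w=0$. Hence $h$ is a rotation. ∎

## 6. Existence, and proof of Theorem 1

**Proposition 9.** *If $\Gamma_j$ is not a point, some map in $\mathcal U_j(z)$ has a Poisson slit disc as its image.*

*Proof.* By Koebe's circle domain theorem, we may assume that $z=0$, $\Gamma_j=\mathbb T$, and $\Omega=\mathbb D\setminus A$. Here $A=A_1\cup\dots\cup A_n$ is a union of disjoint closed discs and points. Let $B$ be the closed $\delta$-neighbourhood of $A$, for small $\delta$, and take $\beta=0$.

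Let $h$ minimize $\Phi$ on $\mathcal F$. By Proposition 7 it is critical, with some measure $\mu$. By (N), $L=L(h)$ stays in a compact subset of $(0,\infty)$ independent of $k$ and $\delta$.

On $\operatorname{int}B$ consider $\tau=t_\mu\circ h$. Locally $\tau=\operatorname{Im}H$, where $H=\phi\circ h$ and $\phi'=\sqrt{Q_\mu}$. Criticality says that $\bar\partial H=k\,\overline{\partial H}$ on $A$. Off $A$, $H$ is holomorphic. Hence
$$|\nabla\tau|^2=\frac{1-k}{1+k}J_H\ \text{ on }A,\qquad |\nabla\tau|^2=J_H\ \text{ off }A.$$
By (2.1) and the identity $\int Q_\mu(x+iy)\,dx=2\pi$,
$$\iint_{\operatorname{int}B} J_H\le\iint_{R_L}|Q_\mu|\le\pi^2L.$$

Fix $\delta$ and let $k\to1$. The functions $\tau$ have no local extrema and have bounded Dirichlet integrals on $\operatorname{int}B$. By the Courant–Lebesgue oscillation lemma they are equicontinuous on $A$. Their Dirichlet integrals over $A$ tend to $0$. By Poincaré's inequality and equicontinuity, their oscillation on each $A_l$ tends to $0$.

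We can thus choose $\delta_i\to0$, $k_i<1$ and minimizers $h_i$, with heights $L_i$ and measures $\mu_i$, such that the oscillation of $t_{\mu_i}$ on each $h_i(A_l)$ tends to $0$. Passing to a subsequence, we may assume that:

* $h_i\to f\in\mathcal U_j(0)$ locally uniformly on $\Omega$;
* $L_i\to L$ and $\mu_i\to\mu$;
* the values of $t_{\mu_i}$ on $h_i(A_l)$ tend to a constant $c_l$.

Let $K_l$ be the hole of $f(\Omega)$ corresponding to $A_l$. Surround $A_l$ by circles in $\Omega$ arbitrarily close to it. Uniform convergence on these circles shows that the $h_i$-images of the $\delta_i$-neighbourhood of $A_l$ accumulate only on $K_l$. In particular, $\operatorname{supp}\mu\subset\ell_L\cap\bigcup K_l$.

Every $\xi\in\partial K_l$ is a limit of points of $h_i(A_l)$. Otherwise, along a subsequence, $h_i^{-1}$ would map a fixed disc about $\xi$ holomorphically into $\Omega$. A limit of these maps extends $f^{-1}$, so it is nonconstant. By Hurwitz's theorem it takes values in $\Omega$. This would give $\xi\in f(\Omega)$, which is false.

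By the joint continuity of $t$, we conclude that $\partial K_l\subset\{y\le L\}$ and that $t_\mu=c_l$ on $\partial K_l$. So $\partial K_l$ meets each vertical line at most once. Since $K_l$ is compact in $C$, it equals its boundary. Hence $f(\Omega)$ is a Poisson slit disc. ∎

**Proof of Theorem 1.** Proposition 9 provides $f_j$. Proposition 8, applied to $f\circ f_j^{-1}$, gives (b). Since (b) holds for every choice of $f_j$, uniqueness in (a) follows.

For (c), let $f$ be any competitor in the definition of $S_\Omega(z)$. Filling the holes of $f(\Omega)$ gives a simply connected domain $V\subset\mathbb D$. Let $F:V\to\mathbb D$ be a Riemann map with $F(0)=0$. Then $F\circ f\in\mathcal U_j(z)$ for some nondegenerate $\Gamma_j$.

If $V\neq\mathbb D$, Schwarz's lemma gives $|F(w)|>|w|$ for $w\ne0$, so $F\circ f$ is strictly better than $f$. If $V=\mathbb D$, then $f\in\mathcal U_j(z)$. Now (c) follows from (b). ∎

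## 7. Proof of Theorem 2

Write $\rho=e^{-L}$, $Q=Q_\mu$ and $t=t_\mu$. Let $c_j$ be the value of $t$ on $K_j$.

**(a)** The first assertion was proved in Section 2. Suppose $t$ is constant on a horizontal segment at height $y_1\in(0,L)$. Then $Q$ is real on that segment, and hence on all of $\ell_{y_1}$. It is also real on $y=0$. So $Q$ is a positive constant between these lines, and therefore on the connected set $\mathbb D\setminus K$. This contradicts $Q=0$ at $w=0$.

**(b)** For real $s\neq0$,
$$\operatorname{Im}\frac{2L}{(s+iL)^2+L^2}=-\frac{4L^2}{s(s^2+4L^2)}.\tag{7.1}$$
So $\operatorname{Im}Q$ is strictly increasing on each interval of $\ell_L\setminus\operatorname{supp}\mu$. On such an interval, $t_x$ has the sign of $\operatorname{Im}Q$. Thus $t|_{\ell_L}$ has no local maximum off $\operatorname{supp}\mu$.

Call a component of $K_j\setminus\ell_L$ a *bridge* if both its ends lie on $\ell_L$. Let $(x_-,x_+)$ be its projection to the $x$-circle. Say that $K_i$ *lies over* this bridge if $c_i>c_j$ and the projection of $K_i$ meets $(x_-,x_+)$. In that case the projection of $K_i$ is contained in $(x_-,x_+)$, because $t\le c_j$ on the vertical segments at $x_\pm$.

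We have $t(x+iL)>c_j$ on $(x_-,x_+)$, with equality at the endpoints. An interior maximum point belongs to $\operatorname{supp}\mu\subset K$. So some hole lies over each bridge. Assign to the bridge such a hole $K_i$ with $c_i$ least.

This assignment is injective. Suppose two distinct bridges, belonging to $K_j$ and $K_{j'}$, are both assigned $K_i$. Their projections overlap, so their levels differ, say $c_j<c_{j'}$. Then $K_{j'}$ lies over the first bridge and $c_{j'}<c_i$, contradicting minimality.

A hole with the least level of all is never assigned. So there are at most $n-1$ bridges. Each $K_j\cap\ell_L$ has at most one more component than $K_j$ has bridges. Hence $I$ has at most $n+(n-1)$ components.

**(c)** Consider the Green potential
$$u(w)=\int\log\left|\frac{1-\bar\xi w}{w-\xi}\right|d\mu(\xi).$$
It satisfies $Q=-2w\,\partial_wu=u_y+iu_x$.

Since $t$ is constant on $I_l$, reflection shows that $\sqrt Q$ extends analytically from below across the interior of $I_l$, and is real there. So $u$ has a constant limit $a_l>0$ from below on this interior. Each Green kernel increases with $y$ in $R_L$, so by monotone convergence $u=a_l$ there. By lower semicontinuity, $u\le a_l$ on all of $I_l$.

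The measure $\mu$ has no atom at an isolated point of $I$. Indeed, by (7.1) such a point would be a strict local maximum of $t$ on $\ell_L$, and hence on $\overline{R_L}$. The hole containing it would then be a point.

Thus $\operatorname{supp}\mu\subset\bigcup I_l$. By the maximum and continuity principles for potentials [R, §3.1], $u$ is bounded, and it is continuous at the interior points of the $I_l$. The bounded harmonic function $u-\sum a_l\omega_l$ therefore has boundary values $0$ outside a finite set. It vanishes identically. ∎

## 8. Proof of Corollary 3

**(a)** If the circular slit map is extremal, its image is a Poisson slit disc by Theorem 1. By Theorem 2(a), all its slits lie on $\{|w|=\rho\}$.

The converse is Solynin's result, and it also follows from Theorem 1. Suppose all slits lie on one circle, and let $\mu$ be their Green equilibrium measure, as used in [GR]. Its potential is constant on the slits. So $Q_\mu=u_y+iu_x$ has positive boundary values from below on their interiors, and $t_\mu$ is constant on each slit.

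For an annulus, the slit radius is $|z|$ or $r/|z|$, according to the choice of outer boundary [RW, NTT]. The same argument therefore recovers the theorem of Ng, Tang and Tsai.

**(b)** Fix $j$. By [GR, §3], the vector $(\log r_{jk}(z))_{k\ne j}$ is the image of the vector of harmonic measures $(\omega(z,\Gamma_k))_{k\ne j}$ under an invertible matrix independent of $z$. Its $n\ge2$ entries are therefore linearly independent harmonic functions. The set where they all coincide is relatively closed and has measure zero.

Outside the union of these sets over $j$, part (a) gives $\rho_j(z)>\min_kr_{jk}(z)$ for every $j$. Apply Theorem 1(c).

**(c)** Fix $p$ distinct points on $\{|w|=\frac12\}$ and $q$ distinct points in $\{\frac12<|w|<1\}$. Replace the first $p$ points by short arcs of that circle, and let $\mu$ be the Green equilibrium measure of these arcs. Replace the other $q$ points by short arcs of level curves of $t_\mu$. The result is a Poisson slit disc of radius $\frac12$. By Theorem 2(a), its slits have the required shapes.

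It remains to exclude the other choices of outer boundary. We argue as in the proof of [S, Theorem 3]. As the slits shrink, each is separated from $0$ and $\mathbb T$ by a ring whose modulus tends to infinity. If that slit is sent to the unit circle and $0$ is fixed, Grötzsch's ring theorem forces the image of $\mathbb T$ to tend to $0$. For short slits, all the other radii $\rho_j(0)$ are therefore less than $\frac12$. By Theorem 1(c), the identity is extremal. ∎
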